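\documentclass{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\grad}{\nabla}
\newcommand{\lap}{\triangle}
\newcommand{\dd}{\;\mathrm{d}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{The optimal bounds for multiphase composites\\ are not algebraic in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the asymptotic behavior of the optimal upper and lower bounds for the conductivity of an isotropic three phase composite, in every dimension, when one phase is scarce and the other two are close to each other. The expansion contains a logarithm, whose coefficient we compute exactly. As a consequence, the optimal bounds for three or more phases are not piecewise algebraic functions of the conductivities and volume fractions, and laminates of bounded rank do not attain them.
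\end{abstract}

\section{Introduction}
For an isotropic mixture of two isotropic conductors, the largest and smallest effective conductivities are rational functions of the data, found by Hashin and Shtrikman \cite{HS}. With three phases their bounds remain valid, but Milton \cite{Milton81} observed that they cannot be optimal when the best conductor (or the worst one, for the lower bound) is scarce. The range where they are attained is now known for three phases \cite{Milton81,GS,AC,Liu}. The main question left is what replaces them outside that range.

Improved bounds were obtained in \cite{TWN,Nesi,ACN}. Cherkaev \cite{Cherkaev} proposed exact formulas in the plane, which settle the case where one phase is an ideal conductor. Cherkaev and Gibiansky \cite{CG} recently treated an ideal conductor in three dimensions, under a conjecture on the sign of the optimal fields. All these exact formulas consist of finitely many algebraic expressions. For finite conductivities in arbitrary dimension, Silvestre \cite{Silvestre} proved that a third phase of volume fraction $\mu$ raises the two phase upper bound by at most $O(\mu\log^2\mu)$. He regarded this estimate as rough, and left the lower bound open.

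In this paper we compute the extremal effect of a scarce phase, of any conductivity, on a weakly heterogeneous background. We do so for both bounds and in every dimension $n\geq2$, with no assumption on the microstructure or on its fields. A logarithm is really present in the answer. It follows that for finite conductivities there is no solution of the problem of the kind found in all the cases above.

Let $\sigma$ be a conductivity that is periodic with respect to the unit cube $Q\subset\R^n$. Its effective matrix $A$ is determined by either of the formulas
\begin{equation}\label{e:cell}
\langle A\xi,\xi\rangle=\min_u\int_Q\sigma|\xi+\grad u|^2\dd x,\qquad
\langle A^{-1}\xi,\xi\rangle=\min_j\int_Q\sigma^{-1}|j|^2\dd x,
\end{equation}
where $u$ is periodic, and $j$ is periodic, divergence free and has average $\xi$. Given conductivities $\sigma_1,\dots,\sigma_K$ and volume fractions $\mu_1,\dots,\mu_K$, the \emph{G-closure} is the closure of the set of all the corresponding effective matrices. The \emph{optimal bounds} $\sigma^+$ and $\sigma^-$ are the largest and smallest numbers $s$ for which $sI$ is in the G-closure.

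The scarce phase will have a fixed conductivity $\beta>0$, $\beta\neq1$. \emph{Throughout the paper, upper signs correspond to $\beta>1$ and lower signs to $\beta<1$.} We assume that
\begin{equation}\label{e:setting}
\begin{aligned}
&\sigma=\beta &&\text{in a set $\Omega\subset Q$ of measure $\mu>0$,}\\
&0\leq\pm(1-\sigma)\leq\delta &&\text{in } Q\setminus\Omega .
\end{aligned}
\end{equation}
The background $\sigma_0$ is the function that equals $\sigma$ outside $\Omega$ and $1$ in $\Omega$. We define
\begin{align*}
H&=-(n-1)+\left(\int_Q\frac{\dd x}{\sigma_0+n-1}\right)^{-1}, & \eta&=\frac{(\beta-1)^2}{\beta},\\
P&=\beta-1-\frac\eta n, & L&=\log\frac{\delta}{\delta^2+\mu}.
\end{align*}
The number $H$ is the Hashin-Shtrikman bound of the background. The number $P$ is the effect, per unit volume, of thin plates of conductivity $\beta$ in a uniform medium of conductivity one. Plates are known to be extremal in that situation \cite{Lipton,CV}. Since $e^{-L}=\delta+\mu/\delta$, the number $L$ is large exactly when $\mu\ll\delta\ll1$.

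Let $\bar\sigma=\frac1n\tr A$ if $\beta>1$, and $\bar\sigma=n/\tr A^{-1}$ if $\beta<1$. For an isotropic composite, $\bar\sigma$ is the effective conductivity in both cases. Our first theorem is a bound that depends only on the distribution of $\sigma$.

\begin{thm}\label{t:bound}
There are constants $C$ and $L_0$, depending only on $n$ and $\beta$, such that every measurable $\sigma$ satisfying \eqref{e:setting} with $L\geq L_0$ obeys
\[
\pm\left(\bar\sigma-H-\mu P\right)\leq\frac{\eta}{2n}\,\mu\delta\,(L+C\log L).
\]
\end{thm}

The second theorem says that the term with $L$ is sharp, including its coefficient.

\begin{thm}\label{t:attained}
Let $\sigma_1=1\mp\delta$, $\sigma_{K-1}=1$ and $\sigma_K=\beta$, and let any other conductivities lie between $\sigma_1$ and $1$. Let $\mu_K=\mu$ and $\mu_1,\mu_{K-1}\geq\theta>0$. Assume that either $K=3$ or $\mu\geq\delta^2$. If $L\geq L_0$, then the G-closure contains a matrix $sI$ with
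\[
\left|\,s-H-\mu P\mp\frac{\eta}{2n}\,\mu\delta L\,\right|\leq C\mu\delta .
\]
Here $C$ and $L_0$ depend only on $n$, $\beta$ and $\theta$.
\end{thm}

Consider now three phases with conductivities $1\mp\delta$, $1$, $\beta$ and volume fractions $\mu_1$, $1-\mu_1-\mu$, $\mu$, where $\mu_1\in(0,1)$ is fixed. The two theorems give
\begin{equation}\label{e:three-phase}
\sigma^\pm=H+\mu P\pm\frac{(\beta-1)^2}{2n\beta}\,\mu\delta\log\frac{\delta}{\delta^2+\mu}+O(\mu\delta\log L),
\end{equation}
uniformly for $L\geq L_0$. In comparison with \cite{Silvestre}, the logarithm appears to the first power, and it stops growing once $\mu<\delta^2$. For $\mu\geq C\delta$, the three phase Hashin-Shtrikman bounds are attained by the assemblages of \cite{Milton81}. Thus, as $\delta\to0$, only the window where $\mu$ is comparable to $\delta$ is left uncovered.

The expansion \eqref{e:three-phase} has two consequences for the general problem.

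\begin{cor}\label{c:algebraic}
Fix $n$, $\beta$, $\mu_1$ and an integer $d$. If $\delta$ is small enough, no nonzero polynomial of degree at most $d$ vanishes on the graph of the function $\mu\mapsto\sigma^\pm$, $\delta^2\leq\mu\leq\delta$.

In particular, in every dimension $n\geq2$, neither of the optimal bounds for three phases is a piecewise algebraic function of the conductivities and volume fractions.
\end{cor}

By piecewise algebraic we mean that the graph is covered by the zero sets of finitely many nonzero polynomials. The first statement is stronger, since it lets the coefficients of a formula depend on the conductivities in an arbitrary way. The corollary shows that the formulas of \cite{Cherkaev} cannot be optimal for all finite conductivities. It does not concern ideal conductors.

\begin{cor}\label{c:rank}
In the setting of \eqref{e:three-phase}, an isotropic laminate whose conductivity is within $\mu\delta$ of $\sigma^\pm$ has rank at least $L/4-C$.
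\end{cor}

Our result is asymptotic. We do not determine $\sigma^\pm$ for all values of the parameters, and we do not know whether the factor $\log L$ in the error is needed.

The proof of Theorem \ref{t:bound} follows \cite{Silvestre07,Silvestre} in using the Hessian of a scalar potential as a trial field, and in splitting the energy into a part that depends on the Laplacian and a remainder. The remainder was controlled in \cite{Silvestre} by the John-Nirenberg inequality. We use instead a sharp one sided inequality for the Laplace equation, Lemma \ref{l:directional}. It gives the exact exponential decay of the distribution of the Hessian, with a prefactor that vanishes when the background attains its Hashin-Shtrikman bound. The composites in Theorem \ref{t:attained} are staircase laminates, in the spirit of \cite{Milton86,Faraco}.

In section \ref{s:trial} we recall the proof of the Hashin-Shtrikman bounds by potentials, in a form that covers both bounds at once, and we add the scarce phase to it. Theorem \ref{t:bound} is proved in section \ref{s:bound}, Theorem \ref{t:attained} in section \ref{s:laminates}, and the corollaries in section \ref{s:consequences}. The estimates for the Laplace equation are proved in the appendix.

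\section{The Hashin-Shtrikman bounds and the scarce phase}
\label{s:trial}
In this section and the next, constants depend only on $n$ and $\beta$, and $L$ is large. In particular $\mu\leq\delta\leq e^{-L}$. Integrals are over $Q$ unless another set is indicated. We write $G^\circ$ for the traceless part of a matrix $G$, and $\chi$ for the indicator function of $\Omega$. For periodic functions $p$ and $q$ in $H^2$, integration by parts gives
\begin{equation}\label{e:parts}
\int D^2p:D^2q=\int\lap p\,\lap q .
\end{equation}

Let $G=D^2p$ and $g=\lap p$. The columns of $I+G$ are admissible in the first problem of \eqref{e:cell}, and the columns of $(1+g)I-G$ are admissible in the second one. We use the first field if $\beta>1$ and the second if $\beta<1$. Set
\[
w=\sigma^{\pm1},\qquad w_0=\sigma_0^{\pm1},\qquad b=\beta^{\pm1},\qquad
k=\begin{cases}1&\text{if }\beta>1,\\ n-1&\text{if }\beta<1.\end{cases}
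\]
In both cases $b>1$, $\eta=(b-1)^2/b$, $1-\delta\leq w_0\leq1$ and $w=w_0+(b-1)\chi$. Adding over the columns, we get
\begin{equation}\label{e:trial}
n\bar\sigma^{\pm1}\leq\int w\left(n\Big(1+\frac{kg}n\Big)^2+|G^\circ|^2\right).
\end{equation}

Let $\kappa=(n-1)/k^2$. Note that $k(1+\kappa)=n$ and $(k^2-1)/n=k-1$. We have $\int g=0$ and, by \eqref{e:parts}, $\int|G^\circ|^2=\frac{n-1}n\int g^2$. Hence the right hand side of \eqref{e:trial} equals $I_0+I_1+I_2$, where
\begin{align*}
I_0&=n\int(w_0+\kappa)\Big(1+\frac{kg}n\Big)^2-n\kappa,\\
I_1&=(b-1)\int_\Omega\left(n+2kg+(k-1)g^2\right),\\
I_2&=(b-1)\int_\Omega|G|^2-\int(1-w_0)|G^\circ|^2 .
\end{align*}

Among functions of average zero, $I_0$ is minimized by the function $g_0$ given by
\[
1+\frac{kg_0}n=\frac{\Lambda}{w_0+\kappa},\qquad\Lambda=\left(\int\frac1{w_0+\kappa}\right)^{-1}.
\]
The minimum is $n(\Lambda-\kappa)=nH^{\pm1}$. For $\beta>1$ this is the definition of $H$. For $\beta<1$ we have $\kappa=1/(n-1)$, and it holds because $(s^{-1}+\kappa)^{-1}$ is an affine function of $(s+n-1)^{-1}$. If $\Omega$ were empty we would have $I_1=0$ and $I_2\leq0$, which proves the Hashin-Shtrikman bounds.

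It is convenient to write $g_0=a\,(h-\int h)$, with
\[
h=\frac{1-w_0}{\delta}\cdot\frac{1-\delta+\kappa}{w_0+\kappa},\qquad a=\frac{\delta\Lambda}{1-\delta+\kappa}.
\]
Then
\begin{equation}\label{e:h}
0\leq h\leq\frac{1-w_0}\delta\leq1,\qquad h=0\ \text{ in }\Omega,\qquad\delta\leq a\leq\delta+C\delta^2 .
\end{equation}

We now include the scarce phase. Let $u$ and $v$ be periodic solutions of
\[
\lap u=h-\int h,\qquad\lap v=\chi-\mu,
\]
and let $M=D^2u$ and $N=D^2v$. Our trial field is
\[
G=aM-cN,\qquad c=\frac{b-1}b .
\]
Observe that $bc^2=(b-1)c=\eta$. Two quantities will appear in the energy with a favorable sign:
\[
\cD=\int h|M^\circ|^2,\qquad\cN=\int_{Q\setminus\Omega}|N|^2 .
\]
The first measures how far the background is from attaining $H$, and the second how far $\Omega$ is from behaving like a family of thin plates. By \eqref{e:parts}, $\cD\leq\int|M|^2\leq1$.

Since $g=g_0-c(\chi-\mu)$ and $g_0$ minimizes $I_0$,
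\[
I_0=nH^{\pm1}+\frac{k^2c^2}n\int(w_0+\kappa)(\chi-\mu)^2=nH^{\pm1}+kc^2\mu+O(\mu^2).
\]
In $\Omega$ we have $g=-c+O(\delta)$, so that
\[
I_1=(b-1)\left(n-2kc+(k-1)c^2\right)\mu+O(\mu\delta).
\]
To estimate $I_2$, note that $\int_\Omega|N|^2=\mu(1-\mu)-\cN$ by \eqref{e:parts}, and that $|G^\circ|^2\geq\frac12a^2|M^\circ|^2-|N|^2$. Together with \eqref{e:h}, these give
\[
I_2\leq(b-1)c^2(\mu-\cN)-2\eta a\int_\Omega M:N+C\delta^2\int_\Omega|M|^2-\frac12\delta^3\cD+\delta\cN .
\]
The terms of order $\mu$ in the three expressions add up to $(n(b-1)-k\eta)\mu=\pm n\mu P$. Let $\gamma=(b-1)c^2/2$. We may assume $\delta\leq\gamma$, and we arrive at
\begin{equation}\label{e:key}
\begin{split}
n\left(\bar\sigma^{\pm1}-H^{\pm1}\mp\mu P\right)\leq{}&-2\eta a\int_\Omega M:N+C\delta^2\int_\Omega|M|^2\\
&+C\mu\delta-\frac12\delta^3\cD-\gamma\cN .
\end{split}
\end{equation}

The exponents on the left are easy to remove. If $0\leq E\leq C\mu$, then
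\begin{equation}\label{e:invert}
\bar\sigma^{\pm1}-H^{\pm1}\mp\mu P\leq E\quad\text{implies}\quad\pm(\bar\sigma-H-\mu P)\leq E+C\mu\delta .
\end{equation}
For the lower signs, this follows from $(H^{-1}+t)^{-1}\geq H-H^2t$ with $t=E-\mu P$, since $H=1+O(\delta)$.

\section{The logarithmic bound}
\label{s:bound}
The main term in \eqref{e:key} is the integral of $-M:N$ over $\Omega$. In a thin plate with normal $e$, the matrix $N$ is close to $e\otimes e$. The most favorable place for the plate is therefore where $\partial_{ee}u$ is very negative, and we must find out how much room there is in such places.

The next two lemmas make this precise. The first says that $M$ can be truncated from below at the level $-\ell$ at a cost of about $e^{-4\ell}\cD$. The second says that $N$ is almost nonnegative when $\cN$ is small. For a symmetric matrix $S$, let $\lambda(S)\geq0$ be the negative part of its smallest eigenvalue.

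\begin{lemma}\label{l:truncation}
For every $\ell\geq5$ there is a periodic function $u_\ell\in C^{1,1}$ such that $D^2u_\ell\geq-\ell I$, $\lap u_\ell\leq1$, and
\[
\int|M-D^2u_\ell|^2\leq C\ell^{2n+1}e^{-4\ell}\,\cD .
\]
\end{lemma}

\begin{lemma}\label{l:positivity}
For every $\ell\geq1$,
\[
\int_\Omega\lambda(N)\leq\frac{3\mu}\ell+C\ell^{n+2}\cN .
\]
\end{lemma}

In both lemmas $C$ depends only on $n$. Their proofs are in the appendix.

\begin{proof}[Proof of Theorem \ref{t:bound}]
Let $\ell\geq5$, to be chosen below. Write $M=M'+M''$ with $M'=D^2u_\ell$, and let $\cR=\int|M''|^2$.

The matrix $M'+\ell I$ is nonnegative and its trace is at most $1+n\ell$. Since $\tr N\leq1$,
\[
-M':N=\ell\tr N-(M'+\ell I):N\leq\ell+(1+n\ell)\lambda(N).
\]
By Lemma \ref{l:positivity},
\begin{equation}\label{e:good-part}
-\int_\Omega M':N\leq\ell\mu+C\mu+C\ell^{n+3}\cN .
\end{equation}

The field $M''$ is a periodic Hessian, so \eqref{e:parts} gives $\int M'':N=\int_\Omega\tr M''$. Moreover $\tr M''=\lap u-\lap u_\ell\geq-2$. Therefore
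\begin{equation}\label{e:bad-part}
-\int_\Omega M'':N=-\int_\Omega\tr M''+\int_{Q\setminus\Omega}M'':N\leq2\mu+\sqrt{\cR\cN}.
\end{equation}
Finally, $|M'|\leq C\ell$, so that
\begin{equation}\label{e:square}
\int_\Omega|M|^2\leq C\ell^2\mu+2\cR .
\end{equation}

We insert \eqref{e:good-part}, \eqref{e:bad-part} and \eqref{e:square} in \eqref{e:key}. Using $a\leq\delta+C\delta^2$ and $2\eta a\sqrt{\cR\cN}\leq\frac\gamma2\cN+C\delta^2\cR$, we obtain
\begin{align*}
n\left(\bar\sigma^{\pm1}-H^{\pm1}\mp\mu P\right)\leq{}&2\eta\mu\delta\ell+C\mu\delta(1+\delta\ell^2)\\
&+\Big(C\delta\ell^{n+3}-\frac\gamma2\Big)\cN+\Big(C\delta^2\cR-\frac12\delta^3\cD\Big).
\end{align*}

We choose
\[
\ell=\frac L4+(n+1)\log L .
\]
If $L_0$ is large, then $5\leq\ell\leq L$. Since $\delta\leq e^{-L}$, we also have $\delta\ell^2\leq1$, and the coefficient of $\cN$ is negative. Furthermore $\ell^{2n+1}e^{-4\ell}\leq L^{-1}e^{-L}$. Hence Lemma \ref{l:truncation} gives, again for $L_0$ large,
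\[
C\delta^2\cR\leq\frac12\delta^2e^{-L}\cD=\frac12(\delta^3+\mu\delta)\cD\leq\frac12\delta^3\cD+\mu\delta .
\]
We conclude that
\[
n\left(\bar\sigma^{\pm1}-H^{\pm1}\mp\mu P\right)\leq\frac\eta2\,\mu\delta\,(L+C\log L),
\]
and the theorem follows from \eqref{e:invert}.
\end{proof}

\section{Laminates that attain the bound}
\label{s:laminates}
We use three standard facts, which can be found in \cite{Allaire,MiltonBook}.
\begin{itemize}
\item A composite made of composites belongs to the G-closure of the original phases, with the resulting volume fractions.
\item An effective matrix lies between the harmonic and the arithmetic means of the local conductivity.
\item Layering a diagonal matrix $A$, in proportion $f$, with the matrix $sI$, using the normal $e_i$, produces the matrix
\begin{equation}\label{e:lamination}
fA+(1-f)sI-\frac{f(1-f)(A_{ii}-s)^2}{(1-f)A_{ii}+fs}\,e_i\otimes e_i .
\end{equation}
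\end{itemize}

The idea of the construction is to start with plates of the scarce phase, and then to add the two extreme phases of the background alternately, in perpendicular directions. Every step changes the field in the plates in the favorable direction, and the gains add up like a harmonic series.

\begin{proof}[Proof of Theorem \ref{t:attained}]
Constants may now depend on $\theta$ as well. We first assume that $\mu\geq\delta^2$. Let $\tau=\mu/\delta$ and $J=\lfloor\theta/\tau\rfloor$. Since $\tau\leq e^{-L}\leq2\tau$, we have $\log J=L+O(1)$.

We divide the available material into portions. The first $J$ of them have volume $\tau$ each. Portion $1$ consists of all of the phase $\beta$, which fills a fraction $\delta$ of it, together with the phase $\sigma_1$. For $2\leq j\leq J$, portion $j$ consists of the phase $\sigma_1$ if $j$ is odd, and of the phase of conductivity one if $j$ is even. There is enough material for this because $J\tau\leq\theta$. Whatever remains of each phase forms one more portion. We number these from $J+1$ to $J'$.

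Let $\tau_j$ be the volume of portion $j$ and $s_j$ its average conductivity. Let $T_j=\tau_1+\dots+\tau_j$, and let $\bar s_j$ be the average conductivity of the first $j$ portions together.

We make portion $1$ into a simple laminate with normal $e_1$, and call its effective matrix $A_1$. For $j\geq2$, we obtain $A_j$ by layering $A_{j-1}$ with portion $j$. The normal $\nu_j$ is $e_1$ if $j$ belongs to
\[
\mathcal O=\{j\text{ odd}:3\leq j\leq J\},
\]
and $e_2$ otherwise. All these matrices are diagonal. We have $A_1=I+O(\delta)$ and $s_j=1+O(\delta)$, and therefore $A_j=I+O(\delta)$ uniformly in $j$.

Let $D_j=T_j(\bar s_jI-A_j)$ and $\omega_j=T_{j-1}\tau_j/T_j\leq\tau_j$. Formula \eqref{e:lamination} gives
\begin{align}
D_1&=\left(\mu\eta+O(\mu\delta)\right)e_1\otimes e_1,\notag\\
D_j&=D_{j-1}+(1+O(\delta))\,\omega_j\left(\langle A_{j-1}\nu_j,\nu_j\rangle-s_j\right)^2\nu_j\otimes\nu_j .\label{e:recursion}
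\end{align}
The increment in \eqref{e:recursion} is $O(\delta^2\tau_j)$, and $\mu\delta=\delta^2\tau_1$. Thus
\begin{equation}\label{e:Dj}
D_j=\mu\eta\,e_1\otimes e_1+O(\delta^2T_j).
\end{equation}
Consequently
\[
\langle A_{j-1}\nu_j,\nu_j\rangle-s_j=(\bar s_{j-1}-s_j)-\frac{\mu\eta}{T_{j-1}}\mathbf 1_{\mathcal O}(j)+O(\delta^2),
\]
where the first two terms on the right are $O(\delta)$. We substitute this back in \eqref{e:recursion}, take the trace and add over $j$. Since $\delta^3\leq\mu\delta$,
\begin{equation}\label{e:three-sums}
\begin{split}
\tr D_{J'}={}&\mu\eta+\sum_{j=2}^{J'}\omega_j(\bar s_{j-1}-s_j)^2-2\mu\eta\sum_{j\in\mathcal O}\frac{\bar s_{j-1}-s_j}{j}\\
&+\frac{\mu^2\eta^2}{\tau}\sum_{j\in\mathcal O}\frac1{j(j-1)}+O(\mu\delta).
\end{split}
\end{equation}

The first sum in \eqref{e:three-sums} is the usual recursive expression for the variance of the function that equals $s_j$ on portion $j$. This function agrees with $\sigma_0$ outside portion $1$, and both are $1+O(\delta)$. So the sum is $\Var\sigma_0+O(\tau\delta^2)=\Var\sigma_0+O(\mu\delta)$.

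For $j\in\mathcal O$, there are as many odd as even portions before the $j$th one. Hence
\[
\bar s_{j-1}-s_j=\frac{1-\sigma_1}2+\frac{s_1-\sigma_1}{j-1}=\pm\frac\delta2+O\Big(\frac\delta j\Big),
\]
and the second sum is $\pm\frac\delta4\log J+O(\delta)=\pm\frac\delta4L+O(\delta)$. The term with the third sum is $O(\mu^2/\tau)=O(\mu\delta)$.

Now $T_{J'}=1$ and $\bar s_{J'}=\int\sigma_0+\mu(\beta-1)$. By Taylor's formula, $H=\int\sigma_0-\frac1n\Var\sigma_0+O(\delta^3)$. The matrix $A=A_{J'}$ therefore satisfies
\[
\frac1n\tr A=\bar s_{J'}-\frac1n\tr D_{J'}=H+\mu P\pm\frac\eta{2n}\,\mu\delta L+O(\mu\delta).
\]

It remains to make the composite isotropic. Take a fundamental domain $Q_0$ for the symmetry group of the cube, and place the material $RAR^T$ in $RQ_0$ for every $R$ in the group. The resulting effective matrix commutes with the group, so it has the form $sI$, and $n/\tr A^{-1}\leq s\leq\frac1n\tr A$. By \eqref{e:Dj}, the eigenvalues of $A$ differ from each other by $O(\mu)$. Thus $s=\frac1n\tr A+O(\mu^2)$, which finishes the case $\mu\geq\delta^2$.

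Suppose now that $K=3$ and $\mu<\delta^2$. We perform the construction above with the same $\mu_1$ and with $\delta^2$ in place of $\mu$. This does not change $H$, and it changes $L$ by at most $\log2$. We get an isotropic composite of conductivity
\[
s'=H+\delta^2P\pm\frac\eta{2n}\,\delta^3L+O(\delta^3).
\]
The coated spheres of \cite{HS} give an isotropic composite of conductivity $H$, made of the first two phases in proportions $\mu_1$ and $1-\mu_1$. We mix these two composites, in proportions $t=\mu/\delta^2$ and $1-t$, in any geometry with cubic symmetry. The volume fractions are then the required ones. Since $s'-H=O(\delta^2)$, the harmonic and arithmetic means of the mixture are both $H+t(s'-H)+O(t\delta^4)$. This is the value stated in the theorem.
\end{proof}

\section{Algebraic formulas and bounded rank}
\label{s:consequences}

\begin{proof}[Proof of Corollary \ref{c:algebraic}]
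Suppose that such polynomials exist for a sequence of values of $\delta$ tending to zero. Note that $H$ does not depend on $\mu$. Define a new variable $z$ by
\[
\sigma^\pm=H+\mu P\pm\frac\eta{2n}\,\mu\delta\log(1/\delta)\,z .
\]
This change of variables is invertible for $\mu\neq0$. It turns the polynomial equation into a nontrivial one of the form
\begin{equation}\label{e:polynomial}
\sum_{i=0}^dc_i\,\mu^i\,q_i(z)=0 .
\end{equation}
Here $c_i\geq0$ and $\max c_i=1$, and the $q_i$ are polynomials of degree at most $d$ whose coefficient vectors have norm one. All of them depend on $\delta$. Along a subsequence, each $q_i$ converges to a nonzero polynomial $q_i^*$, and $\log c_i/\log\delta$ converges to some $\alpha_i\in[0,\infty]$. At least one $\alpha_i$ is zero.

For all but finitely many $t\in(0,1)$, none of the numbers $q_i^*(t)$ vanishes, and the minimum of $\alpha_i+i(1+t)$ is attained at only one index $i$. Fix such a $t$, and take $\mu=\delta^{1+t}$. Then $L=t\log(1/\delta)+O(1)$, so $z\to t$ by \eqref{e:three-phase}. The $i$th term of \eqref{e:polynomial} has absolute value $\delta^{\alpha_i+i(1+t)+o(1)}$, or is smaller than any power of $\delta$ if $\alpha_i=\infty$. One term dominates all the others, which is a contradiction.

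If $\sigma^+$ or $\sigma^-$ were piecewise algebraic, we could multiply the polynomials of the pieces to get a single nontrivial identity $F(\sigma_1,\sigma_2,\sigma_3,\mu_1,\mu_3,\sigma^\pm)=0$. Choose $\sigma_2>0$, $\mu_1\in(0,1)$, and $\beta$ on the appropriate side of $1$, so that
\[
F\left(\sigma_2(1\mp\delta),\sigma_2,\sigma_2\beta,\mu_1,\mu,\sigma_2y\right)
\]
is a nonzero polynomial in $(\delta,\mu,y)$. For all but finitely many $\delta$, it is a nonzero polynomial in $(\mu,y)$ of degree at most $\deg F$. Since $\sigma^\pm$ is homogeneous of degree one in the conductivities, this contradicts the first part.
\end{proof}

\begin{remark}
By the Tarski-Seidenberg theorem \cite{BCR}, optimizing semialgebraic expressions over finitely many real parameters produces a semialgebraic function, and such functions are piecewise algebraic. This applies to the translation method with polynomial translations of bounded degree, even when it is supplemented with semialgebraic pointwise constraints on the fields as in \cite{Nesi,Cherkaev,CG}. No bound of this type is optimal for all three phase composites. For the same reason, when $K\geq3$ the G-closures, viewed together with their data as a single set, do not form a semialgebraic set.
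\end{remark}

A laminate of rank zero is a pure phase. A laminate of rank at most $r$ is obtained by layering two laminates of rank at most $r-1$, with any normal and in any proportions.

\begin{proof}[Proof of Corollary \ref{c:rank}]
A laminate of rank $r$ is described by a binary tree of depth $r$. Its leaves, weighted by their volumes, form a probability space that takes the place of $Q$. For a function $f$ on the leaves, let $f_j$ be its conditional average over the nodes of depth $j$. Let $\nu_j$ be the unit normal used between depths $j-1$ and $j$, and define
\[
\mathcal Tf=\sum_{j=1}^r(f_j-f_{j-1})\,\nu_j\otimes\nu_j .
\]
Then $\tr\mathcal Tf=f-\int f$. Martingale differences are orthogonal, so the fields $\mathcal Tf$ satisfy the analogue of \eqref{e:parts}.

If $G=\mathcal Tf$ and $g=\tr G$, the jump of the average of $I+G$ across a layer with normal $\nu$ is a multiple of $\nu\otimes\nu$. The jump for $(1+g)I-G$ is a multiple of $I-\nu\otimes\nu$. These are the compatibility conditions for a gradient and for a current respectively, so \eqref{e:trial} follows by induction on the tree. The rest of section \ref{s:trial} uses only \eqref{e:parts} and \eqref{e:trial}. Hence \eqref{e:key} holds with $M=\mathcal Th$ and $N=\mathcal T\chi$.

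We may assume $r\leq L$, so that $\delta r^2\leq1$. Since $0\leq h\leq1$, we have $|M|\leq r$. Also $\int|N|^2\leq\mu$, and therefore $|\int_\Omega M:N|\leq r\mu$. From \eqref{e:key} and \eqref{e:invert},
\[
\pm(\bar\sigma-H-\mu P)\leq\frac{2\eta}n\,\mu\delta\,(r+C).
\]
On the other hand, Theorem \ref{t:attained} gives $\pm(\sigma^\pm-H-\mu P)\geq\frac\eta{2n}\mu\delta(L-C)$. If $|\bar\sigma-\sigma^\pm|\leq\mu\delta$, the two inequalities imply $r\geq L/4-C$.
\end{proof}

\section{Appendix: The proofs of Lemmas \ref{l:truncation} and \ref{l:positivity}}
Constants in this section depend only on $n$. Both lemmas come from the following inequality for a single second derivative. We write $t^+$ and $t^-$ for the positive and negative parts of a real number $t$.

\begin{lemma}\label{l:directional}
Let $f\in L^2(Q)$, and let $p$ be a periodic solution of $\lap p=f-\int f$. For every unit vector $e$ and every $s>0$, the function $r=(f^+-\partial_{ee}p-s)^+$ satisfies
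\begin{equation}\label{e:directional}
\int r^2\leq\int|f|\,r,\qquad\text{and hence}\qquad\int r^2\leq\int_{\{r>0\}}f^2 .
\end{equation}
\end{lemma}

This is a relative of Burkholder's inequalities for martingale transforms, and of the quasiconvexity inequalities in \cite{Muller,Guerra}. Sharp exponential estimates for second order Riesz transforms, from which one can read off the rate $4$ below, were proved by martingale methods in \cite{Osekowski}. What we need in addition is the factor $\cD$.

The proof uses one classical fact \cite[Chapter 3]{BLP}: if $a_{ij}$ is smooth, periodic and uniformly elliptic, the equation $\partial_{ij}(a_{ij}m)=0$ has a smooth, periodic and positive solution. The positivity of such adjoint solutions was applied to planar composites in \cite{BMN}.

\begin{proof}[Proof of Lemma \ref{l:directional}]
Let $\lap'=\lap-\partial_{ee}$, $X=s+\partial_{ee}p$ and $Y=X-f$. Since $Y+\lap'p$ is constant,
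\[
\partial_{ee}Y+\lap'X=0
\]
in the sense of distributions. Let $\alpha$ be any smooth, periodic and positive function. There is a periodic function $m>0$ such that
\[
\partial_{ee}(\alpha m)+\lap'm=0,\qquad\int m=s .
\]
The Fourier coefficients of $U=X-m$ and $V=Y-\alpha m$ satisfy $\hat U(0)=0$ and
\[
(\xi\cdot e)^2\,\hat V(\xi)+\left(|\xi|^2-(\xi\cdot e)^2\right)\hat U(\xi)=0 .
\]
For $\xi\neq0$, the two weights are nonnegative and not both zero. Thus $\hat U(\xi)\overline{\hat V(\xi)}\leq0$ for every $\xi$, and $\int UV\leq0$. Expanding this product and using $m>0$, we get
\begin{equation}\label{e:XY}
\int XY\leq\int\left(m(\alpha X+Y)-\alpha m^2\right)\leq\int\frac{\left((\alpha X+Y)^+\right)^2}{4\alpha}.
\end{equation}

By approximation, the inequality between the two ends of \eqref{e:XY} holds for every measurable $\alpha$ with values in an interval $[1/j,j]$. We take $\alpha=j$ where $X\leq0$, and $\alpha=1/j$ where $Y\leq0<X$. Elsewhere we take the point of $[1/j,j]$ closest to $Y/X$. The last integrand in \eqref{e:XY} is then at most $(X^++Y^+)^2/4$, and it converges to $X^+Y^+$ as $j\to\infty$. Therefore $\int XY\leq\int X^+Y^+$, that is,
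\[
\int_{\{\min(X,Y)<0\}}XY\leq0 .
\]
Since $\min(X,Y)=X-f^+$, the domain of this integral is $\{r>0\}$, and there $XY=r^2-|f|r$. This proves the first inequality in \eqref{e:directional}. The second follows from it by the Cauchy-Schwarz inequality.
\end{proof}

To pass from a fixed direction to the smallest eigenvalue, we average over directions.

\begin{lemma}\label{l:directions}
Let $S(x)$ be a field of symmetric matrices with $\tr S\leq1$. If $\ell\geq1$ and $0<s\leq\ell$, then
\[
\int\left((\lambda(S)-s-1/\ell)^+\right)^2\leq C\ell^{n-1}\sup_{|e|=1}\int\left((\langle Se,e\rangle+s)^-\right)^2 .
\]
\end{lemma}

\begin{proof}
Consider a point where $\lambda=\lambda(S)\geq s+1/\ell$. The largest eigenvalue of $S$ is at most $1+(n-1)\lambda$. If $e$ makes an angle $\vartheta$ with an eigenvector of the eigenvalue $-\lambda$, then
\[
\langle Se,e\rangle\leq-\lambda+(1+n\lambda)\sin^2\vartheta .
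\]
We have $1+n\lambda=1+ns+n(\lambda-s)\leq3n\ell^2(\lambda-s)$. So $\langle Se,e\rangle+s\leq-(\lambda-s)/2$ whenever $\sin^2\vartheta\leq1/(6n\ell^2)$. These directions form a set of measure at least $\ell^{1-n}/C$ on the unit sphere. The lemma follows by integrating in $e$ and then in $x$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:positivity}]
We apply Lemma \ref{l:directional} with $p=v$ and $f=\chi-1$. Then $f^+=0$, and
\[
\int\left((\partial_{ee}v+s)^-\right)^2\leq\left|\{\partial_{ee}v<-s\}\setminus\Omega\right|\leq\frac{\cN}{s^2}.
\]
Lemma \ref{l:directions} with $s=1/\ell$ gives $\int((\lambda(N)-2/\ell)^+)^2\leq C\ell^{n+1}\cN$. It remains to integrate over $\Omega$ the elementary inequality $\lambda\leq3/\ell+\ell\,((\lambda-2/\ell)^+)^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:truncation}]
We first estimate the distribution of $M$. Fix a unit vector $e$, and let
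\[
r_s=\left((h-\tfrac12)^+-\partial_{ee}u-s\right)^+,\qquad\Phi(s)=\int r_s^2 .
\]
Lemma \ref{l:directional} with $f=h-\frac12$ gives $\Phi(s)\leq\frac12\int r_s=-\frac14\Phi'(s)$. Thus $\Phi(s)\leq e^{-4(s-3)}\Phi(3)$ for $s\geq3$.

To estimate $\Phi(3)$, we use the lemma again, now with $f=h$. The function $r=(h-\partial_{ee}u-3)^+$ is at least $r_3$. Where it is positive we have $\partial_{ee}u<-2$, and so $|M^\circ|\geq1$ because $|\lap u|\leq1$. Hence
\[
\Phi(3)\leq\int r^2\leq\int_{\{r>0\}}h^2\leq\cD .
\]
It follows that $\int((\partial_{ee}u+s)^-)^2\leq e^{-4(s-3)}\cD$ for all $s\geq3$. By Lemma \ref{l:directions} with $s=\ell-2$, the function $\varphi=(\lambda(M)-\ell+1)^+$ satisfies
\begin{equation}\label{e:phi}
\int\varphi^2\leq C\ell^{n-1}e^{-4\ell}\cD .
\end{equation}

We now truncate $u$ by means of a convex envelope, a device familiar from $W^{2,q}$ estimates for nondivergence equations \cite{CC}. Since $\lap u$ is bounded, $u$ is in $W^{2,q}$ for every finite $q$, and in $C^1$. Let $\Gamma$ be the convex envelope in $\R^n$ of $\psi=u+\ell|x|^2/2$, and let $u_\ell=\Gamma-\ell|x|^2/2$. Integer translations change $\psi$ by affine functions, so $u_\ell$ is periodic.

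Because $\lap\psi\leq1+n\ell$, the average of $\psi$ over a ball $B_\rho(x)$ is at most $\psi(x)+(1+n\ell)\rho^2/(2n+4)$. The average of $\Gamma$ over $B_\rho(x)$, minus this same constant, is thus a convex function of $x$ that lies below $\psi$, and hence below $\Gamma$. Letting $\rho\to0$, we find $\lap\Gamma\leq1+n\ell$ in the sense of distributions. As $\Gamma$ is convex, it is $C^{1,1}$. We have shown that $D^2u_\ell\geq-\ell I$ and $\lap u_\ell\leq1$.

Let $\varphi^*$ be the Hardy-Littlewood maximal function of $\varphi$, and let $\varepsilon=1/(2\sqrt\ell)$. We claim that
\begin{equation}\label{e:contact}
u_\ell(x)=u(x)\qquad\text{whenever}\qquad(2/\varepsilon)^n\varphi^*(x)\leq\frac1{16}.
\end{equation}
Let $R(y)=u(y)-u(x)-\grad u(x)\cdot(y-x)$. Fix $y\neq x$, and let $\rho=|y-x|$ and $B=B_{\varepsilon\rho}(y)\subset B_{2\rho}(x)$. Taylor's formula with integral remainder holds on almost every segment starting at $x$, since $u\in W^{2,q}$ with $q>n$. As $M\geq-(\ell-1+\varphi)I$, for almost every $y'\in B$ we get
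\[
R(y')\geq-\frac{\ell-1}2|y'-x|^2-4\rho^2\int_0^1\varphi(x+t(y'-x))\dd t .
\]
We average over $y'\in B$. The average of $|y'-x|^2$ is at most $(1+\varepsilon^2)\rho^2$. For each $t$, the average of $\varphi(x+t(y'-x))$ is at most $(2/\varepsilon)^n\varphi^*(x)$. The average of $R$ is at most $R(y)+\varepsilon^2\rho^2/2$, because $\lap R\leq1$. Altogether,
\[
R(y)\geq-\frac{\rho^2}2\left(\ell-1+\ell\varepsilon^2+8(2/\varepsilon)^n\varphi^*(x)\right)\geq-\frac\ell2|y-x|^2 .
\]
This says that the tangent plane of $\psi$ at $x$ stays below $\psi$ everywhere, which proves \eqref{e:contact}.

By \eqref{e:contact}, \eqref{e:phi} and the $L^2$ bound for the maximal function,
\[
|\{u\neq u_\ell\}\cap Q|\leq C\ell^n\int\varphi^2\leq C\ell^{2n-1}e^{-4\ell}\cD .
\]
The function $\lap(u-u_\ell)$ vanishes almost everywhere on $\{u=u_\ell\}$, and its absolute value is at most $1+n\ell$. The lemma now follows from \eqref{e:parts} applied to $u-u_\ell$.
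\end{proof}

\end{document}
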